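\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OW}{\mathcal{O}^{\mathrm{w}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\vchar}{\mathrm{Char}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\pf}{\noindent\textbf{Proof.}\ \ }
\newcommand{\qed}{\nopagebreak\hfill$\Box$\medskip}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{es}[teo]{Example}

\title{\bf NONLINEAR ELLIPTIC PAIRS AND CONVERGENCE OF WHITNEY SOLUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

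\begin{document}
\maketitle

\begin{abstract}
We prove that the Whitney solutions of an arbitrary nonlinear holomorphic system of PDE along a closed subanalytic set are holomorphic, provided that the microsupport of the set is non characteristic. For jets of Gevrey growth we prove convergence along any closed set, and only its pseudoconvex conormals have to be non characteristic.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{\textbf{Introduction}}
\section*{Introduction}

An analytic system of PDE often forces its formal or smooth solutions to converge. This happens along a non characteristic complex hypersurface (Cauchy--Kowalevski), along $\R^n$ for elliptic systems (\cite{Pe39}, \cite{Mo58}), and at a non characteristic boundary (\cite{Ze71}, \cite{BS72}). For linear systems, microlocal sheaf theory made these facts into a single one. Following Schapira and Schneiders \cite{SS94}, a coherent $\D$-module $\M$ and an $\R$-constructible sheaf $F$ form an elliptic pair when $\vchar(\M)$ and $SS(F)$ meet only in the zero section. Using the Whitney functor and the subanalytic sheaves of \cite{KS96} and \cite{KS01}, Prelli proved (\cite{Pr07}, Theorem 8.1.3) that the solutions of an elliptic pair do not depend on the growth conditions. In particular, if $K$ is closed subanalytic and $SS(\CC_K)$ is non characteristic, then each Whitney solution of $\M$ on $K$ is holomorphic near $K$. See \cite{Sa26} for recent work on the linear theory.

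That proof uses the action of microdifferential operators, so it needs linear equations, and it needs subanalytic sets. The nonlinear results known to us concern special sets, such as submanifolds and smooth boundaries (\cite{Pe39}, \cite{Mo58}, \cite{Ts75}, \cite{Ko98}). Sheaf-theoretic formulations of the nonlinear Cauchy and propagation problems are studied in \cite{Pau22} and \cite{KSY23}.

Here we consider a holomorphic system
$$\Phi\big(z,(\partial^\alpha u)_{|\alpha|\le m}\big)=0$$
with any number of equations and unknowns, and with no assumption of integrability or constant rank. Let $u$ be a Whitney solution on a closed set $K$ and let $x\in K$. We prove two theorems.
\begin{itemize}
\item If $K$ is subanalytic and $SS(\CC_K)$ contains no covector at $x$ which is characteristic for the linearized system, then $u$ is holomorphic near $x$ (Theorem \ref{main}). The singularities of $K$ are arbitrary. For compact $K$ this gives a finiteness theorem (Theorem \ref{finite}).
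\item Let $K$ be any closed set, and suppose that the derivatives of order $k$ of $u$ are bounded by $e^{o(k^2)}$, as they are in every Gevrey class. Then the Taylor series of $u$ converge uniformly near $x$ as soon as the \emph{pseudoconvex} conormals of $K$ are non characteristic (Theorem \ref{closed}).
\end{itemize}
The pseudoconvex conormals may be a very small part of the microsupport. Thus the second theorem goes beyond elliptic pairs even for linear systems. When there are no equations at all, it is a version for closed sets of the extension theorem for CR functions on pseudoconcave manifolds (\cite{Le56}, \cite{BP82}, \cite{AHNP}). For linear systems, the idea that only a part of the microsupport matters in low degrees is developed in \cite{KMS03}.

The first theorem rests on a Schauder estimate, without loss of derivatives, for Whitney functions on $K$. We obtain it by applying the non characteristic deformation lemma of \cite{KS90} at every dyadic scale, and Hardt's theorem makes the constants independent of the scale. Dyadic approximation by exact solutions is a classical device (see \cite{Ca89}, and \cite{Du79} for Whitney functions), and so is the passage from such an estimate to analyticity \cite{Mo58}. The proof of the second theorem is inspired by the maximal term method of Wiman and Valiron \cite{Ha74}.

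Our results concern solutions, and not the higher cohomology groups which \cite{Pr07} also treats in the linear case. We do not know whether the growth hypothesis of the second theorem can be removed.\\

The paper is organized in the following way.\\

In {\bf Section 1} we fix the notations and reduce to quasilinear systems of order one.\\

In {\bf Section 2} we glue approximate solutions of a system with constant coefficients along a subanalytic set, with bounds which are uniform at all scales.\\

In {\bf Section 3} we deduce the Schauder estimate, and then the regularity and finiteness theorems for nonlinear elliptic pairs.\\

{\bf Section 4}, which depends only on Section 1, deals with arbitrary closed sets.\\

The known results which we use are stated in the {\bf Appendix}.

\section{Review on Whitney functions and nonlinear systems}

Let $X=\CC^n$ with its Euclidean norm. We write $B(x,t)$ for open balls, $B_t=B(0,t)$, and $\|f\|_E=\sup_E|f|$. A vector $\zeta\in\CC^n$ is identified with the real covector $\re\sum\zeta_jdz_j$. For sheaves and microsupports we follow \cite{KS90}.

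\subsection{Whitney holomorphic functions}

Let $K$ be a closed subset of an open subset of $X$. We denote by $\OW(K)$ the algebra of $\mathcal{C}^\infty$-functions $f$ such that $\overline\partial f$ is flat on $K$, modulo the functions which are flat on $K$. When $K$ is subanalytic these are the sections of $H^0(\CC_K\overset{\mathrm w}{\otimes}\OO_X)$. They can be differentiated by $\partial_j=\partial/\partial z_j$ and composed with holomorphic maps. For $v\in\OW(K)^N$ and $x\in K$ we set
$$P_k(x,h)=\sum_{|\alpha|=k}\partial^\alpha v(x)\frac{h^\alpha}{\alpha!},\qquad T^k_xv(z)=\sum_{i\le k}P_i(x,z-x).$$
For fixed $h$ the function $P_k(\cdot,h)$ belongs to $\OW(K)^N$, and
\begin{equation}\label{shift}
\partial_jP_k=\partial_{h_j}P_{k+1}.
\end{equation}
For a homogeneous polynomial $P$ we set $\|P\|=\sup_{|h|\le1}|P(h)|$.

\begin{lem}\label{sphere}
Let $P$ be a homogeneous polynomial of degree $k\ge1$ with values in a seminormed space. For $|h|=1$ we have
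$$|\partial_{h_j}P(h)-k\overline h_jP(h)|\le2\sqrt k\,\|P\|.$$
In particular $\|\partial_{h_j}P\|\le3k\|P\|$.
\end{lem}
\pf Write the $j$-th basis vector as $\overline h_jh+e$, with $e\perp h$ and $|e|\le1$. The derivative of $P$ along $h$ is $kP(h)$. Since $|P(h+se)|\le(1+|s|^2)^{k/2}\|P\|$, the Cauchy inequality on $|s|=k^{-1/2}$ bounds the derivative along $e$. \qed

\begin{df}
We say that $v$ is convergent at $x_0\in K$ if there is $\rho>0$ such that
\begin{equation}\label{conv}
\|P_k(x,\cdot)\|\le\rho^{-k}\quad\text{for $k\ge1$ and $x\in K\cap B(x_0,\rho)$.}
\end{equation}
\end{df}

\begin{lem}\label{paths}
Assume \eqref{conv} and let $f\in\OO(B(x_0,\rho))^N$ be the sum of the Taylor series of $v$ at $x_0$. Then $v$ and $f$ have the same jet at each point which is joined to $x_0$ by a rectifiable path in $K\cap B(x_0,\rho/4)$. If $K$ is subanalytic, these points form a neighborhood of $x_0$ in $K$.
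\end{lem}
\pf Fix $z\in B(x_0,\rho/4)$. The function $x\mapsto T^k_xv(z)$ is the restriction of a smooth function. By \eqref{shift}, its differential at $x\in K$ is $\sum_j\partial_{h_j}P_{k+1}(x,z-x)dx_j$, which is $O(k2^{-k})$ on the path. Hence $\lim_kT^k_xv(z)$ is constant along the path. The last assertion follows from Theorem \ref{sub} (i). \qed

\subsection{Nonlinear systems}

Let $m\ge1$ and let $\Phi(z,(u_\alpha)_{|\alpha|\le m})$ be a holomorphic map from an open subset of the jet space $J^m(X,\CC^N)$ to $\CC^{N'}$.

\begin{df}
A Whitney solution on $K$ is an element $u\in\OW(K)^N$ such that $\Phi(j^mu)=0$ in $\OW(K)^{N'}$. For $x\in K$ we denote by $\vchar_x(u)$ the set of $\zeta\in\CC^n\setminus\{0\}$ for which the matrix
$$\sigma(x,\zeta)=\sum_{|\alpha|=m}\frac{\partial\Phi}{\partial u_\alpha}(j^mu(x))\,\zeta^\alpha$$
is not injective.
\end{df}

\begin{lem}\label{red}
If $u$ is a Whitney solution, then $v=j^mu=(z,(\partial^\alpha u)_{|\alpha|\le m})$ is a Whitney solution of a system
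\begin{equation}\label{quasi}
\sum_{j=1}^nA_j(v)\partial_jv=b(v),
\end{equation}
where $A_j,b$ are holomorphic and depend only on $\Phi$. Moreover $\vchar_x(v)=\vchar_x(u)$.
\end{lem}
\pf Take the equations $\partial_jz_l=\delta_{jl}$, the equations $\partial_jv_\alpha=v_{\alpha+1_j}$ for $|\alpha|<m$, the equations $\partial_jv_{\beta+1_l}=\partial_lv_{\beta+1_j}$ for $|\beta|=m-1$, and the first derivatives of $\Phi(v)=0$. For $\zeta\ne0$, the kernel of the symbol of the first three groups consists of the vectors with components $\zeta^\alpha e$ for $|\alpha|=m$, where $e\in\CC^N$, and with all other components zero. On such a vector the symbol of the last group is $(\zeta_j\sigma(x,\zeta)e)_j$. \qed

So it is enough to study \eqref{quasi}. We write $A(v;\zeta)=\sum A_j(v)\zeta_j$. If $F$ is one of the functions $A_j,b$, we denote by $F_l$ the part of degree $l$ in $h$ of the Taylor series of $F(v)$. Thus
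\begin{equation}\label{comp}
\sum_{l\ge1}F_l=\sum_{\beta\ne0}\frac{\partial^\beta F(v)}{\beta!}\,(P_1+P_2+\cdots)^\beta .
\end{equation}
The part of degree $k-1$ of the Taylor series of \eqref{quasi} reads
\begin{equation}\label{rec}
\sum_jA_j(v)\partial_{h_j}P_k=b_{k-1}-\sum_{l=1}^{k-1}\sum_jA_{j,l}\,\partial_{h_j}P_{k-l}.
\end{equation}

\section{Approximate solutions along subanalytic sets}

In this section $L=\sum L_j\partial_j$ has constant matrix coefficients and $\Sol\subset\OO_X^N$ is its sheaf of solutions. We denote by $V$ the complex cone consisting of $0$ and of the $\zeta$ for which $\sum L_j\zeta_j$ is not injective. The sheaf $\Sol$ is invariant under translations and dilations, and the Taylor polynomials of a solution are solutions. We fix a closed cone $\Gamma$ with $\Gamma\cap V=\{0\}$.

\subsection{A non characteristic deformation}

We call a closed subset $Z$ of $B_R$ \emph{admissible} if $SS(\CC_Z)\subset B_R\times\Gamma$. Let $\G$ be the inverse image of $\Sol$ by the projection $Z\times X\to X$, and for $a>0$ set
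$$\Omega_a=\{(y,z)\in Z\times X;\ |z-y|<a\}.$$

\begin{prop}\label{deform}
Let $\ell,t\ge1$. There is $R(\ell,t)>\ell$ with the following property. If $R\ge R(\ell,t)$, $a>0$ and $Z\subset B_R$ is admissible, there is an open subset $\Omega$ of $Z\times X$ such that
$$\Omega_a\cup\big((Z\cap B_\ell)\times B_t\big)\subset\Omega\subset Z\times B_{R+a+\ell+t}$$
and $H^i(\Omega;\G)\to H^i(\Omega_a;\G)$ is an isomorphism for all $i$.
\end{prop}
\pf Let $\varepsilon>0$ be smaller than the distance from $\Gamma$ to each unit vector of $V$. For $R$ large there is a smooth function $\chi:B_R\to[0,\ell+t]$ with compact support, equal to $\ell+t$ on $B_\ell$, with $|d\chi|\le\varepsilon$. For $0\le\tau\le1$ set
$$U_\tau=\{(y,z)\in B_R\times X;\ |z-y|<a+\tau\chi(y)\}.$$
The set $U_1\setminus U_0$ is relatively compact. The boundary of $U_\tau$ is smooth, with conormal directions $\pm(-e-\tau d\chi,e)$, where $|e|=1$. Since $V=-V$, they do not belong to $\Gamma\times V$. By Theorems \ref{const} and \ref{micro} (i), they do not belong to $SS(\CC_Z\boxtimes\Sol)$. We conclude by Theorem \ref{micro} (ii), with $\Omega=U_1\cap(Z\times X)$. \qed

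\subsection{Estimates on a fixed set}

An \emph{$R$-model} is a compact connected subanalytic set $Y\subset\overline B_R$ containing $0$, such that $Z=Y\cap B_R$ is admissible.

\begin{lem}\label{norming}
Let $Y$ be an $R$-model with $R\ge R(1,13)$. There is $C>0$ such that
$$\|f\|_{B_{12}}\le C\sup_{y\in Y}\|f\|_{B(y,1/2)}\quad\text{for all $f\in\Sol(X)$.}$$
\end{lem}
\pf The sections of $\G$ are the functions of $(y,z)$ which are locally independent of $y$ and solve $L$ in $z$. Since $Z$ is locally connected, they form Fr\'echet spaces for uniform convergence on compact sets. Apply Proposition \ref{deform} with $a=1/2$. The restriction $\G(\Omega)\to\G(\Omega_{1/2})$ is a continuous bijection, hence its inverse is continuous. The set $\{0\}\times\overline B_{12}$ is compact in $\Omega$, and this gives the estimate. \qed

\begin{lem}\label{gluing}
Let $\ell\ge1$. If $R$ is large enough, then for each $R$-model $Y$ there is $C>0$ with the following property. Let $E>0$ and let $(c_y)_{y\in Y}$ be elements of $\Sol(X)$ such that
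$$\|c_y-c_{y'}\|_{B(y,5)}\le E$$
whenever $y,y'$ lie in a connected subset of $Y$ of diameter at most $1/4$. Then there is $f\in\Sol(X)$ such that $\|f-c_y\|_{B(y,2)}\le CE$ for all $y$ in the connected component of $0$ in $Y\cap B_\ell$.
\end{lem}
\pf Set $t'=\ell+5$, $R'=R(\ell+1,t')$ and $t=R'+\ell+t'+4$, and let $R\ge R(R'+2,t)$. Triangulate $Y$ so that the open star $\St(a)$ of each vertex $a$ has diameter at most $1/4$. Let $I$ be the set of vertices with $|a|<R'+1$. Their stars cover $Y\cap B_{R'}$ and are contained in $B_{R'+2}$. Nonempty intersections of stars are contractible. By Theorem \ref{const} and homotopy invariance (\cite{KS90}, \S\,2.7), $\G$ has no higher cohomology on their products with convex open sets.

(i) Let $\mathcal Z$ be the Banach space of $1$-cocycles $\gamma=(\gamma_{ab})$ of the triangulation, where $\gamma_{ab}$ is a bounded solution on $B(a,5)\cap B(b,5)$. The sets $\St(a)\times B(a,5)$ cover $\Omega_4$, so $\gamma$ defines a class in $H^1(\Omega_4;\G)$. By Proposition \ref{deform} this class extends to an open set containing $\bigcup_{a\in I}\St(a)\times B_t$. On the latter set it is represented by a cocycle $e_{ab}\in\Sol(B_t)$, $a,b\in I$. The cocycles $\gamma$ and $e$ have the same class on $\bigcup_{a\in I}\St(a)\times B(a,3)$. Hence
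\begin{equation}\label{split}
\gamma_{ab}=e_{ab}+g_a-g_b,\qquad g_a\in\Sol(B(a,3)),\quad a,b\in I.
\end{equation}
The triples $(\gamma,e,g)$ satisfying \eqref{split} form a Fr\'echet space which maps onto $\mathcal Z$. By the open mapping theorem we can choose $e$ and $g$ with
$$\|e_{ab}\|_{B_{t'}}+\|g_a\|_{B(a,5/2)}\le C\|\gamma\|.$$
We apply this to $\gamma_{ab}=c_a-c_b$, for which $\|\gamma\|\le E$.

(ii) Apply Proposition \ref{deform} again, to $Y\cap B_{R'}$, with the parameters $\ell+1$ and $t'$ and the radius $2$. We get open sets $\Omega'_2\subset\Omega'\subset(Y\cap B_{R'})\times B_t$. The cocycle $e$ defines a $\G$-torsor on $\Omega'$. By \eqref{split}, the functions $c_a-g_a$ define a section of this torsor on $\Omega'_2$. Restriction to $\Omega'_2$ is injective on $H^1$, so the torsor is trivial on $\Omega'$. It is surjective on $H^0$, so the section extends to $\Omega'$. Therefore, for $|a|<\ell+1/2$, the function $c_a-g_a$ extends to $f_a\in\Sol(B_{t'})$, and $f_a-f_b=e_{ab}$ for each edge $ab$ between such vertices.

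(iii) Choose $a_0$ with $0\in\St(a_0)$. Let $y\in\St(a)$ lie in the component of $0$ in $Y\cap B_\ell$. Then $a$ is joined to $a_0$ by a chain of edges whose vertices lie in $B_{\ell+1/2}$. Hence $\|f_a-f_{a_0}\|_{B_{t'}}\le CE$. On $B(y,2)$ we have
$$f_{a_0}-c_y=(f_{a_0}-f_a)-g_a+(c_a-c_y),$$
which is bounded by $CE$. We take for $f$ a Taylor polynomial of $f_{a_0}$ of high degree. \qed

\subsection{Estimates at all scales}

Let $K$ be closed and subanalytic in a neighborhood of $0\in K$. Assume that the fiber $SS(\CC_K)_0$ meets $V$ only at $0$. Since $SS(\CC_K)$ is closed, we may choose $\Gamma$ so that $SS(\CC_K)\subset X\times\Gamma$ near $0$.

For $x,y\in K$ let $d(x,y)\in[0,\infty]$ be the infimum of the diameters of the connected subsets of $K$ containing $x$ and $y$. It satisfies the triangle inequality, and $d(x,y)\ge|x-y|$.

\begin{prop}\label{uniform}
There are constants $R\ge\ell\ge3$ and $C_0\ge1$ such that the following statements hold for all $x\in K$ close to $0$ and all small $s>0$.
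\begin{itemize}
\item[(i)] For each $f\in\Sol(X)$,
$$\|f\|_{B(x,12s)}\le C_0\sup\{\|f\|_{B(y,s)};\ d(x,y)<(\ell-2)s\}.$$
\item[(ii)] Let $E>0$, and let $c_y\in\Sol(X)$ be given for $d(x,y)<Rs$, with $\|c_y-c_{y'}\|_{B(y,6s)}\le E$ whenever $d(y,y')<s$. Then there is $f\in\Sol(X)$ such that $\|f-c_y\|_{B(y,s)}\le C_0E$ for $d(x,y)<\ell s$.
\end{itemize}
\end{prop}
\pf Fix $R_1$, and let $Y_{x,s}$ be the component of $0$ in $s^{-1}(K-x)\cap\overline B_{R_1}$. For $|x|$ and $s$ small it is an $R_1$-model, because the constant sheaf on a component is a direct summand of the constant sheaf on the whole set.

Partition $\overline B_{R_1}$ into finitely many semialgebraic sets of diameter at most $1/4$, one of which is $\{0\}$, and apply Theorem \ref{sub} (ii). We find finitely many of the models $Y_{x,s}$ such that every $Y_{x,s}$ is mapped onto one of them by a homeomorphism $\varphi$ with $\varphi(0)=0$ and $|\varphi(y)-y|\le1/4$.

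For (i) take $R_1=R(1,13)$ and $\ell=2R_1+3$, and apply Lemma \ref{norming} to these finitely many models. For (ii) take $R_1\ge\ell$ as large as Lemma \ref{gluing} requires for the parameter $\ell+1$, and set $R=2R_1+1$. After rescaling, the family $(c_{\varphi^{-1}(y)})$ satisfies the hypothesis of that lemma, since $\varphi^{-1}$ increases diameters by at most $1/2$. Its conclusion gives (ii), since $B(y,1)\subset B(\varphi(y),2)$. \qed

\section{Nonlinear elliptic pairs}

\subsection{A Schauder estimate}

We keep $K$, $L$ and the constants of Proposition \ref{uniform}. Fix an integer $p$ with $2^p\ge4C_0^2$ and set $\mu=p+\frac12$. For $v\in\OW(K)$, $x\in K$ and small $s>0$ we define
$$|v|_{x,s}=\|T^p_xv\|_{B(x,s)}+\sup_{0<d(x,y)<s}\Big(\frac{s}{d(x,y)}\Big)^{\mu}\|T^p_xv-T^p_yv\|_{B(x,d(x,y))}.$$
For vectors and matrices we add the seminorms of the entries. We shall often use that a polynomial $\pi$ of degree at most $k$ satisfies $\|\pi\|_{B(x,\lambda t)}\le\lambda^k\|\pi\|_{B(x,t)}$ for $\lambda\ge1$.

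\begin{lem}\label{algebra}
The seminorm $|v|_{x,s}$ increases with $s$, and $|uv|_{x,s}\le C|u|_{x,s}|v|_{x,s}$. If $s\le1$ and $v$ has a representative with $\mathcal C^{p+1}$-norm at most $\Lambda$ on $B(x,s)$, then $|v|_{x,s}\le|v(x)|+C\Lambda s$. Here $C$ depends only on $n$ and $p$.
\end{lem}
\pf The first assertion is clear and the last one is Taylor's formula. For products we may assume $s=1$ and $|u|_{x,1},|v|_{x,1}\le1$. Let $d=d(x,y)<1$. The polynomials $T^p_yu$ and $T^p_yv$ have bounded coefficients. Hence $T^p_y(uv)-T^p_yu\,T^p_yv$, which vanishes to order $p+1$ at $y$, is $O(d^{p+1})$ on $B(x,d)$. The same holds with $x$ in place of $y$. Finally $T^p_xu\,T^p_xv-T^p_yu\,T^p_yv$ is $O(d^\mu)$ on $B(x,d)$. \qed

\begin{teo}\label{schauder}
There is $C>0$ such that, for all $x\in K$ close to $0$, all small $s>0$ and all $v\in\OW(K\cap B(x,3s))^N$,
$$s\sum_i|\partial_iv|_{x,s}\le C\sup_{y\in K,\ |y-x|\le2s}\big(s|Lv|_{y,s/2}+|v|_{y,s/2}\big).$$
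\end{teo}
\pf The statement and Proposition \ref{uniform} are invariant under dilations, so we assume $s=1$. Let $G$ be any number greater than the supremum. Below, $C$ denotes constants depending only on $L,R,C_0,p$. Set $T_y=T^{p+1}_yv$, so that $LT_y=T^p_y(Lv)$. For a large integer $J$ and $0\le j\le J$ set
$$s_j=2^{j-J}/(2R),\qquad K_j=\{y\in K;\ |y-x|\le2-Rs_j\}.$$
If $y\in K_{j+1}$ and $d(y,y')<Rs_j$, then $y'\in K_j$.

(i) We first construct some polynomials. On polynomials of degree at most $p+1$, the operator $L$ has a right inverse defined on its image. Let $y\in K_{j+1}$ and $d(y,y')<Rs_j$. Then $L(T_{y'}-T_y)$ is bounded by $CGs_j^\mu$ on $B(y,(R+12)s_j)$. By scaling, there is a polynomial $\pi_{yy'}$ such that
$$L\pi_{yy'}=L(T_{y'}-T_y),\qquad\|\pi_{yy'}\|_{B(y,(R+12)s_j)}\le CGs_j^{\mu+1}.$$
In the same way, for $y\in K_0$ we can add to $T^p_yv$ a homogeneous polynomial of degree $p+1$ in $z-y$, with coefficients bounded by $CG$, so as to obtain a polynomial $S_y$ with $LS_y=LT_y$. For $y,y'$ as above, $\|S_y-S_{y'}\|_{B(y',s_j)}\le CGs_j^\mu$.

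(ii) We construct entire functions $c^j_y$, $y\in K_j$, with $Lc^j_y=LT_y$, starting from $c^0_y=T_y$. Set
$$E_j=\sup_{\substack{y,y'\in K_j\\ d(y,y')<s_j}}\|c^j_y-c^j_{y'}\|_{B(y,6s_j)},\qquad H_j=\sup_{y\in K_j}\|c^j_y-S_y\|_{B(y,s_j)}.$$
Let $y\in K_{j+1}$. For $d(y,y')<Rs_j$ the functions $c^j_{y'}-\pi_{yy'}-c^j_y$ belong to $\Sol(X)$. They satisfy the hypothesis of Proposition \ref{uniform} (ii) with $E=E_j+CGs_j^{\mu+1}$. Let $f$ be the resulting solution and set $c^{j+1}_y=c^j_y+f$. Then
\begin{equation}\label{step}
\|c^{j+1}_y-c^j_{y'}\|_{B(y',s_j)}\le C_0E_j+CGs_j^{\mu+1}\quad\text{for $d(y,y')<\ell s_j$.}
\end{equation}
Let $y_1\in K_{j+1}$ with $d(y,y_1)<2s_j$. We apply Proposition \ref{uniform} (i) at $y$ to the two solutions $c^{j+1}_{y_1}-\pi_{yy_1}-c^{j+1}_y$ and $c^{j+1}_y-S_y$. Using \eqref{step} at $y$ and at $y_1$, we get
$$E_{j+1}\le2C_0^2E_j+CGs_j^{\mu+1},\qquad H_{j+1}\le C_0H_j+C_0^2E_j+CGs_j^\mu.$$
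Since $v$ is smooth, $E_0=O(s_0^{p+2})$ and $H_0=O(s_0^{p+1})$. So $E_0\le Gs_0^{\mu+1}$ and $H_0\le Gs_0^\mu$ for all large $J$. By the choice of $p$, induction on $j$ gives
\begin{equation}\label{bounds}
E_j\le CGs_j^{\mu+1},\qquad H_j\le CGs_j^\mu,\qquad\|c^{j+1}_y-c^j_y\|_{B(y,s_j)}\le CGs_j^{\mu+1},
\end{equation}
with $C$ independent of $j$ and $J$.

(iii) Let $y\in K_J$. Write $\Delta_i=c^{i+1}_y-c^i_y$ and $\Pi=T^{p+1}_y$. Then
$$c^j_y-T_y=\sum_{i<j}\Pi\Delta_i-\sum_{j\le i<J}(1-\Pi)\Delta_i+(1-\Pi)(c^J_y-S_y).$$
We estimate the terms on $B(y,s_j/2)$ by \eqref{bounds} and the Cauchy inequalities. Those of the first sum are bounded by $CGs_i^{\mu+1}(s_j/s_i)^{p+1}$, those of the second by $CGs_i^{\mu+1}(s_j/s_i)^{p+2}$, and the last one by $CGs_j^{p+2}$. Since $p<\mu<p+1$, we obtain
\begin{equation}\label{taylor}
\|c^j_y-T_y\|_{B(y,s_j/2)}\le CGs_j^{\mu+1}.
\end{equation}

(iv) By \eqref{taylor} for $j=J$ and the bound on $H_J$, we have $\|T_y\|_{B(y,2)}\le CG$ for $y\in K_J$. Let $0<d=d(x,y)<1$. We claim that
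$$\|T_x-T_y\|_{B(x,d)}\le CGd^{\mu+1}.$$
If $d\ge s_J/8=1/(16R)$, this follows from the preceding bound. Otherwise take $J$ so large that $4d<s_j\le8d$ for some $j$, and use the bound on $E_j$ together with \eqref{taylor} at $x$ and at $y$. Since $T^p_y(\partial_iv)=\partial_iT_y$, the theorem follows by differentiating these polynomials. \qed

\subsection{The regularity theorem}

\begin{df}
Let $u$ be a Whitney solution on a closed subanalytic set $K$. We say that the pair $(K,u)$ is elliptic at $x\in K$ if $SS(\CC_K)_x\cap\vchar_x(u)=\varnothing$.
\end{df}

We first prove a uniform statement for the system \eqref{quasi}.

\begin{prop}\label{apriori}
Let $K$ be closed and subanalytic in a ball $B$ centered at $0\in K$. Assume that $A(v_*;\zeta)$ is injective for each nonzero $\zeta\in SS(\CC_K)_0$. Then there are $q\in\mathbb N$ and $\eta>0$, and for each $\Lambda$ there is $\rho>0$, with the following property. If a Whitney solution $v$ of \eqref{quasi} satisfies $|v(0)-v_*|\le\eta$ and has a representative with $\mathcal C^q$-norm at most $\Lambda$ on $B$, then \eqref{conv} holds at $0$.
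\end{prop}
\pf We use Theorem \ref{schauder} for $L=\sum A_j(v_*)\partial_j$, and we take $q=p+2$. After multiplying the seminorms by a constant, we may assume that they are submultiplicative. Let $r\le1$ be small. Set $D(x)=r-|x|$ and $s_l(x)=D(x)/(8l)$. For a homogeneous polynomial $Q(h)$ of degree $l\ge1$ with Whitney coefficients, set
$$[Q]=\sup\{D(x)^l\,|Q(h)|_{x,s_l(x)};\ x\in K\cap B_r,\ |h|\le1\}.$$
By Lemma \ref{algebra}, $[Q]$ is finite and $[QQ']\le[Q][Q']$.

(i) Set $m_k=[P_k]$ and $m(t)=\sum_{k\ge1}m_kt^k$. Let $F$ be one of the functions $A_j,b$. For $\eta$ and $r$ small, the Cauchy inequalities and Lemma \ref{algebra} give $|\partial^\beta F(v)/\beta!|_{x,r}\le C^{|\beta|+1}$ on $K\cap B_r$, with $C$ depending on $\Lambda$. By \eqref{comp} there is $C_1$, depending on $\Lambda$, such that $m_1\le C_1$ and $[F_l]\le a_l$, where
$$\sum_{l\ge1}a_lt^l=\frac{C_1^2m(t)}{1-C_1m(t)}.$$

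(ii) Let $k\ge2$, $x\in K\cap B_r$ and $s=s_k(x)$. If $|y-x|\le2s$, then $D(x)^k\le2D(y)^k$ and $s/2\le s_l(y)$ for $1\le l\le k$. We apply Theorem \ref{schauder} to $P_{k-1}(\cdot,h)$. By \eqref{shift} we have $kP_k=\sum h_j\partial_jP_{k-1}$, and by \eqref{rec}
$$LP_{k-1}=\sum_j\big(A_j(v_*)-A_j(v)\big)\partial_{h_j}P_k+b_{k-1}-\sum_{l=1}^{k-1}\sum_jA_{j,l}\,\partial_{h_j}P_{k-l}.$$
Multiply the estimate by $D(x)^{k-1}$ and bound the derivatives in $h$ by Lemma \ref{sphere}. Since $ks=D(x)/8$, we find
$$m_k\le C_2\Big(\kappa\,m_k+m_{k-1}+a_{k-1}+\sum_{l=1}^{k-1}a_lm_{k-l}\Big),$$
where $C_2$ depends only on $K$ and $L$, and
$$\kappa=\sup_{j,\ y\in K\cap B_r}|A_j(v)-A_j(v_*)|_{y,r}.$$
By Lemma \ref{algebra}, $\kappa\le C\eta+C(\Lambda)r$ with $C$ independent of $\Lambda$. We choose $\eta$, and then $r$, so that $C_2\kappa\le1/2$. As $m_k$ is finite, the first term can be absorbed.

(iii) By induction on $k$, the series $m(t)$ is majorized by the formal solution $M(t)$, with $M(0)=0$, of
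$$M=C_1t+2C_2\Big(tM+(t+M)\frac{C_1^2M}{1-C_1M}\Big).$$
This solution converges by the implicit function theorem. Since $D\ge r/2$ on $B_{r/2}$, we get \eqref{conv}. \qed

\begin{teo}\label{main}
Let $K$ be a closed subanalytic set and let $u$ be a Whitney solution on $K$ of $\Phi(j^mu)=0$. If $(K,u)$ is elliptic at $x$, then near $x$ the function $u$ is the jet along $K$ of a holomorphic solution defined in a neighborhood of $x$ in $X$.
\end{teo}
\pf By Lemma \ref{red} and Proposition \ref{apriori}, $u$ is convergent at $x$. The sum of its Taylor series at $x$ solves the system, and we conclude by Lemma \ref{paths}. \qed

\begin{oss}
For $K=\R^n$ we find the analyticity of smooth solutions of nonlinear elliptic systems. For a closed domain with smooth subanalytic boundary we find the continuation theorem of \cite{Ts75} for solutions which are smooth up to the boundary. For linear systems we find the degree zero part of Theorem 8.1.3 of \cite{Pr07}, with $F=D'\CC_K$ and $\lambda=\mathrm w$. The tempered part of that theorem has no nonlinear analogue: the solution $-1/z$ of $u'=u^2$ is tempered on a half plane bounded by a line through $0$, and does not extend across $0$.
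\end{oss}

\subsection{The finiteness theorem}

Here $X$ is any complex manifold and $\Phi$ is defined on an open subset of $J^m(X,\CC^N)$. If $K$ is compact, we denote by $\|u\|_q$ the infimum of the $\mathcal C^q$-norms of the representatives of $u$ on a fixed compact neighborhood of $K$.

\begin{teo}\label{finite}
Let $K\subset X$ be compact, connected and subanalytic, and let $x_0\in K$. Assume that $(K,u_0)$ is elliptic at each point of $K$. Then there are $q,k\in\mathbb N$ and $\eta>0$ such that the Whitney solutions $u$ with $\|u-u_0\|_q\le\eta$ are determined by their $k$-jet at $x_0$.
\end{teo}
\pf Let $u,u'$ be solutions close to $u_0$. In a chart, each constant multiple $w$ of $u-u'$ solves
$$\sum_{|\alpha|\le m}\Big(\int_0^1\frac{\partial\Phi}{\partial u_\alpha}\big(j^m(tu+(1-t)u')\big)dt\Big)\partial^\alpha w=0.$$
Together with the equations for $u$ and $u'$, this is a holomorphic system for $(u,u',w)$. Its symbol at $(u_0,u_0,0)$ consists of three copies of the symbol at $u_0$. We apply Proposition \ref{apriori} at each point of $K$. Its conclusion, with $\Lambda$ fixed, holds on a ball around that point, and Lemma \ref{paths} then applies. By compactness we find $q$, $\eta$ and a finite open cover of $K$ with the following property. If $\|u-u_0\|_q$, $\|u'-u_0\|_q$ and $\|w\|_q$ are at most $\eta$, then on each set of the cover $w$ is the jet of a holomorphic function bounded by a fixed constant. Applying this to all multiples of $w$, we see that $\|w\|_q=0$ implies $w=0$.

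Suppose that no $k$ works. We get a sequence $w_k$ of such functions with $\|w_k\|_q=\eta$ and with zero $k$-jet at $x_0$. By Montel's theorem a subsequence of the local holomorphic extensions converges. The limit $w$ satisfies $\|w\|_q=\eta$ and has zero Taylor series at $x_0$. It is locally holomorphic and $K$ is connected, so $w=0$. This is a contradiction. \qed

\section{Convergence along arbitrary closed sets}

In this section $K$ is any closed subset of an open subset of $\CC^n$.

\subsection{Pseudoconvex conormals}

\begin{df}
Let $\varepsilon\ge0$. A unit vector $\zeta$ is an $\varepsilon$-pseudoconvex conormal to $K$ at $x\in K$ if there is a holomorphic polynomial $\varphi$ of degree at most two such that $\varphi(x)=0$, $d\varphi(x)=\zeta$ and
$$\re\varphi(y)\le\varepsilon|y-x|^2\quad\text{for all $y\in K$ close to $x$.}$$
We denote by $N^+_x(K)$ the set of limits of $\varepsilon_i$-pseudoconvex conormals at points $x_i$, where $\varepsilon_i\to0$ and $x_i\to x$.
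\end{df}

\begin{oss}
Near $x$ the set $K$ is contained in $\{\varepsilon|y-x|^2-\re\varphi\ge0\}$. Hence $-N^+_x(K)\subset SS(\CC_K)_x$. If $K$ is a smooth real hypersurface, then $N^+_x(K)$ is empty unless the Levi form at $x$ is semidefinite.
\end{oss}

\subsection{The convergence theorem}

\begin{teo}\label{closed}
Let $u$ be a Whitney solution of $\Phi(j^mu)=0$ on a closed set $K$, and let $x_0\in K$. Assume that
\begin{itemize}
\item[(a)] $\max_{|\alpha|=k}|\partial^\alpha u|\le e^{o(k^2)}$ as $k\to\infty$, uniformly on $K$ near $x_0$;
\item[(b)] $N^+_{x_0}(K)\cap\vchar_{x_0}(u)=\varnothing$.
\end{itemize}
Then $u$ is convergent at $x_0$. If moreover $K$ is locally connected by rectifiable paths at $x_0$, then near $x_0$ the function $u$ is the jet of a holomorphic solution.
\end{teo}
\pf The last assertion follows from the first one and Lemma \ref{paths}. By Lemma \ref{red} we may replace $u$ with a solution $v$ of \eqref{quasi}, and we may take $x_0=0$. By (b) and compactness there are $r\in(0,1]$ and $\varepsilon>0$ such that
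\begin{equation}\label{ell}
|A(v(x);\zeta)e|\ge\varepsilon|e|
\end{equation}
for each vector $e$, each $x\in K\cap\overline B_r$ and each $\varepsilon$-pseudoconvex conormal $\zeta$ at $x$. Set
$$w(x)=(r^2-|x|^2)^2,\qquad M_j=\max_{x\in K\cap\overline B_r}w(x)^j\|P_j(x,\cdot)\|\quad(j\ge1).$$
We have to show that $M_j^{1/j}$ is bounded. Suppose that it is not.

(i) We choose a maximal term. Let $\eta>0$ be small, to be fixed at the end. For $\delta>0$ let $\rho$ be the largest number such that
$$M_j\le\eta\beta_j\ \text{ for all $j\ge1$},\qquad\text{where }\beta_j=j^{-2}\rho^{-j}e^{\delta j^2}.$$
By (a), $\rho$ is positive and equality holds for some index $j=k$. Let $\delta\to0$ with $\eta$ fixed. Since $M_j^{1/j}$ is unbounded, $\rho\to0$, and therefore $k\to\infty$. In the rest of the proof $o(1)$ refers to this limit, and $C$ denotes constants independent of $\delta$ and $\eta$.

Set $\tau=\rho e^{-2\delta k}$, so that $\tau\to0$. For $|i|\le33$, $x\in K\cap\overline B_r$ and $|h|=1$ set
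$$p_i(x,h)=M_k^{-1}\tau^iw(x)^{k+i}P_{k+i}(x,h).$$
Then $\max|p_0|=1$ and $|p_i|\le(k/(k+i))^2e^{\delta i^2}\le2$ for $\delta$ small. By Lemma \ref{sphere},
\begin{equation}\label{grad}
\partial_{h_j}p_i=k\big(\overline h_jp_i+o(1)\big).
\end{equation}

(ii) We show that the nonlinear terms are small. We have $\sum_{l=1}^{j-1}\beta_l\beta_{j-l}\le14\beta_j$ and $\beta_{j-1}\le4\rho\beta_j$. Hence, for $\eta$ small, \eqref{comp} gives $w^l\|F_l\|\le C\eta\beta_l$ for $l\ge1$. Now \eqref{rec} and Lemma \ref{sphere} give
$$w^j\|A(v;\partial_h)P_j\|\le C(\eta+\rho)\,j\,\eta\beta_j\qquad(j\ge2).$$
Together with \eqref{grad} this implies
\begin{equation}\label{almost}
|A(v(x);\overline h)\,p_i(x,h)|\le C\eta+o(1).
\end{equation}

(iii) We choose a combination of the $p_i$ which changes little under a shift of the index. For a sequence $\theta$ set $(\Delta\theta)_i=\theta_{i-1}-\theta_i$ and $W_\theta=\sum\theta_ip_i$. Let $\|W_\theta\|$ be the maximum of $|W_\theta|$ for $x\in K\cap\overline B_r$ and $|h|=1$.

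Start with $\theta_i=\max(0,1-|i|/32)$. Then $\|W_\theta\|\ge1$, because $p_0$ is a homogeneous component of $W_\theta$. Also $\|W_{\Delta^2\theta}\|\le2\sum|(\Delta^2\theta)_i|=1/4$. If $\|W_{\Delta\theta}\|>1/2$, replace $\theta$ with $\Delta\theta$. In both cases we obtain a sequence $\theta$ supported in $[-32,32]$, with $|\theta_i|\le1$, such that
\begin{equation}\label{window}
\nu:=\|W_\theta\|\ge1/2,\qquad\|W_{\Delta\theta}\|\le\nu/2.
\end{equation}
Let $(x_1,h_1)$ be a point where $|W_\theta|=\nu$. Then $w_1=w(x_1)$ is positive. By \eqref{almost}, the unit vector $e=W_\theta(x_1,h_1)/\nu$ satisfies
\begin{equation}\label{kernel}
|A(v(x_1);\overline h_1)e|\le C\eta+o(1).
\end{equation}

(iv) We construct a pseudoconvex conormal at $x_1$. Set
$$Q(x,h)=M_k^{-1}\tau^{-k}\sum_i\theta_iP_{k+i}(x,h),$$
so that $W_\theta(x,h)=Q(x,\tau w(x)h)$. Since $Q$ has degree at most $k+32$ in $h$, for $x\in K\cap B_r$ and all $h$ we have
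$$|Q(x,h)|\le\nu\max\big(1,|h|/(\tau w(x))\big)^{k+32}.$$
Define
$$g(x)=\exp\Big(2\sum_j\frac{\partial_jw(x_1)}{w_1}(x-x_1)_j\Big),\qquad f(x)=\nu^{-1}\big\langle Q(x,\tau w_1g(x)h_1),e\big\rangle,$$
where the bracket is the Hermitian product. Then $f\in\OW(K)$ and $f(x_1)=1$. The function $\log|g|$ is the linear part of $\log(w/w_1)$ at $x_1$, and the Hessian of $\log w$ is bounded by $C/w$. Therefore
\begin{equation}\label{peak}
\log|f(x)|\le Ck|x-x_1|^2/w_1\quad\text{for $x\in K$ close to $x_1$.}
\end{equation}
We compute $df(x_1)$ by \eqref{shift}. Note that $\sum\theta_ip_{i+1}=W_\theta+W_{\Delta\theta}$, and that the derivative of $g$ contributes $O(k/w_1)$. By \eqref{grad},
\begin{eqnarray*}
\partial_jf(x_1)&=&\frac1{\nu\tau w_1}\big\langle\partial_{h_j}(W_\theta+W_{\Delta\theta})(x_1,h_1),e\big\rangle+O(k/w_1)\\
&=&\frac k{\tau w_1}\big(\lambda\,(\overline h_1)_j+o(1)\big),
\end{eqnarray*}
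where $\lambda=1+\nu^{-1}\langle W_{\Delta\theta}(x_1,h_1),e\rangle$. By \eqref{window} we have $|\lambda|\ge1/2$.

Let $\varphi$ be the Taylor polynomial of degree two of $\log f$ at $x_1$, divided by $|df(x_1)|$. It is holomorphic, because $\overline\partial f$ is flat on $K$. By \eqref{peak}, the vector
$$\zeta=d\varphi(x_1)=\frac{\lambda}{|\lambda|}\overline h_1+o(1)$$
is a $C\tau$-pseudoconvex conormal at $x_1$. For $\delta$ small we have $C\tau\le\varepsilon$, so \eqref{ell} and \eqref{kernel} give $\varepsilon\le C\eta+o(1)$. This is false if $\eta$ was chosen small enough. \qed

\begin{cor}
Let $\M$ be a coherent $\D_X$-module with $\vchar(\M)_{x_0}\cap N^+_{x_0}(K)=\varnothing$. Consider a solution of $\M$ with values in the Whitney holomorphic functions on $K$. If its values on a set of generators satisfy (a), then they are convergent at $x_0$.
\end{cor}
\pf Each generator is annihilated by finitely many operators whose principal symbols have no common zero outside $\vchar(\M)$. Composing them on the left with all the $\partial^\alpha$ of a suitable order, we may assume that they have the same order $m\ge1$. Then Theorem \ref{closed} applies. \qed

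\subsection{Examples}

\begin{es}
Write $\CC^2=\R^2+i\R^2$, identify each factor $\R^2$ with the plane of a complex variable $t$, and consider the branched surface
$$K=\{x+iy;\ x=t^2,\ y=t^3\}.$$
Let $\zeta=\xi+i\xi'$. If $\zeta$ is conormal to $K$ at a point with $t\ne0$, then $|\xi|=\frac32|t||\xi'|$. At the origin $\re\varphi=\xi\cdot t^2+O(|t|^3)$, so an $\varepsilon$-pseudoconvex conormal has $\xi=0$. Hence $N^+_0(K)\subset i\R^2$. On the other hand, for $\xi\ne0$ the part of $K$ where $\re\sum\zeta_jz_j<0$ has two components near $0$. So $SS(\CC_K)_0$ is the whole cotangent space.

Thus a Gevrey solution along $K$ of any system which is elliptic on $\R^2$ at the origin is holomorphic there. The pair $(K,u)$ is not elliptic at $0$ unless $\vchar_0(u)$ is empty.
\end{es}

\begin{es}
The system may be empty. Theorem \ref{closed} then says that, on any closed set with $N^+_x(K)=\varnothing$, each Whitney holomorphic function of Gevrey growth is convergent at $x$.
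\end{es}

\begin{es}
Pseudoconvex conormals cannot be left out of (b). Let $\zeta$ be a $0$-pseudoconvex conormal at $x$. Choose coordinates centered at $x$ with $z_1=\varphi$, so that $\re z_1\le0$ on $K$ near $x$. Euler's function
$$u(z)=\int_0^\infty\frac{e^{-t}}{1-tz_1}\,dt$$
is a Whitney solution of Gevrey growth of the system $\partial_2u=\cdots=\partial_nu=0$. The characteristic directions of this system at $x$ are the multiples of $\zeta$, and the Taylor series $\sum k!z_1^k$ of $u$ diverges.
\end{es}

\appendix
\section{Appendix}

\subsection{Review on subanalytic sets}

We refer to \cite{VD98}, Chapters 6, 8 and 9, applied to the structure of globally subanalytic sets. Part (ii) below is a form of Hardt's triviality theorem.

\begin{teo}\label{sub}
(i) A compact subanalytic set has a finite triangulation. Any two points in the same connected component are joined by a subanalytic path in the set, and such a path is rectifiable.

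(ii) Let $(Y_t)$ be a globally subanalytic family of subsets of $\R^d$ and let $S_1,\dots,S_l$ be semialgebraic subsets of $\R^d$. The tuples $(Y_t,Y_t\cap S_1,\dots,Y_t\cap S_l)$ fall into finitely many homeomorphism classes.
\end{teo}

\subsection{Review on microsupports and constant coefficients}

The following facts are Proposition 5.4.1 and a case of Proposition 2.7.2 of \cite{KS90}.

\begin{teo}\label{micro}
(i) $SS(F\boxtimes G)\subset SS(F)\times SS(G)$.

(ii) Let $U_\tau=\{\psi<\tau\chi\}$, $0\le\tau\le1$, where $\psi$ and $\chi\ge0$ are continuous functions on a manifold. Assume that $U_1\setminus U_0$ is relatively compact. Assume also that, near each of its zeros, $\psi-\tau\chi$ is smooth with nonzero differential, and that $\pm d(\psi-\tau\chi)\notin SS(F)$ at these zeros. Then $\mathrm R\Gamma(U_1;F)\to\mathrm R\Gamma(U_0;F)$ is an isomorphism.
\end{teo}

By the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Pa70}, $\OO(U)$ is an injective $\CC[\partial_1,\dots,\partial_n]$-module for each convex open set $U\subset\CC^n$. Hence the complex of holomorphic solutions of a system with constant coefficients is concentrated in degree zero. Together with Theorem 11.3.3 of \cite{KS90}, this gives the following statement.

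\begin{teo}\label{const}
With the notations of Section 2, $SS(\Sol)\subset X\times V$, and $H^i(U;\Sol)=0$ for $i>0$ and $U$ open and convex.
\end{teo}

\end{document}
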